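# A short proof of uniqueness for similarity-based cooperation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agents who observe how similar their policies are can cooperate in the one-shot Prisoner's Dilemma. Oesterheld et al. (2023) show that in symmetric, additively decomposable games, under three conditions on the similarity signal, all undominated equilibria have the same payoffs and pay the two players equally. Their proof uses four auxiliary results and a case analysis with five branches. We give a direct proof that needs neither. We bound each player's equilibrium payoff from below and observe that the two bounds add up to the total payoff, so both must be tight. The argument also shows that any payoff a player receives in some equilibrium is received by both players in a symmetric equilibrium. With independent signals, it extends beyond additively decomposable games.

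## 1 Introduction

Suppose that two principals each delegate a game to a program. If the programs can read each other's code, then cooperation in the one-shot Prisoner's Dilemma becomes an equilibrium outcome. So does every other individually rational outcome, including very unequal ones (Rubinstein, 1998, Section 10.4; Tennenholtz, 2004). The principals are left with an equilibrium selection problem.

Oesterheld, Treutlein, Grosse, Conitzer and Foerster (2023) study *diff meta games*, in which each program sees only a number measuring how much it differs from the other. They prove two general theorems. The first is a folk theorem, obtained in a few lines from the usual trigger construction. The second addresses equilibrium selection: under natural conditions, the best equilibrium payoffs are unique and equal across players. This *uniqueness theorem* (their Theorem 4) has by far the longer proof, and it is our subject.

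Three things make that proof long. 1) It first establishes three lemmas on the structure of equilibrium policies and a proposition on the equilibria of the base game. 2) It distinguishes whether the better-off player takes more or is given more, and then which branch of a policy generates more welfare. 3) One of the four resulting cases has to be split again. We know of no other proof.

**Contributions.** We prove the uniqueness theorem from the definitions, under the original hypotheses, without any of steps 1–3 (Section 4 and Appendix A.1). The idea is that in equilibrium each player earns at least what her opponent's mixed strategy earns against itself. In an additively decomposable game, these two lower bounds leave no slack.

Because the proof uses additivity so lightly, it also covers games in which the payoff of a strategy against itself is convex, provided that the signals are independent. This partly answers the call of Oesterheld et al. for generalizations of their theorem.

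We do not claim to shorten their proof of the folk theorem. Section 5 records that theorem for completeness, together with a qualification it needs when signals are correlated. Section 6 discusses related work, and Section 7 concludes.

## 2 Background

**Games.** A game $\Gamma=(A_1,A_2,\mathbf u)$ has finite action sets $A_i$ and utilities $u_i$, extended bilinearly to the sets $\Delta(A_i)$ of mixed strategies. Player $i$'s *minimax payoff* is $\min_{\sigma_{-i}}\max_{\sigma_i}u_i(\sigma_i,\sigma_{-i})$. A profile is *individually rational* if it gives both players at least this much. We call a Nash equilibrium *undominated* if no Nash equilibrium is at least as good for both players and strictly better for one. Every Pareto-optimal equilibrium is undominated.

**Symmetry and additivity.** The game is *symmetric* if $A_1=A_2$ and $u_2(x,y)=u_1(y,x)$. We then write $u=u_1$ and define the *self-play payoff*
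$$w(x)=u(x,x).$$
A symmetric game is *additively decomposable* if $u(x,y)=f(x)+g(y)$ for some functions $f,g$ on actions, extended linearly to mixed strategies. In that case $w=f+g$ is linear and
$$u(x,y)+u(y,x)=w(x)+w(y).\tag{1}$$

Our running example is the Prisoner's Dilemma with $u(C,C)=2$, $u(C,D)=0$, $u(D,C)=3$ and $u(D,D)=1$.

## 3 Diff meta games

The definitions in this section are due to Oesterheld et al. (2023).

**Definition 1.** A *policy* for Player $i$ is a map $\mathbb R\to\Delta(A_i)$. In a *diff meta game* on $\Gamma$, each principal $i$ picks a policy $\pi_i$ from a set $\mathcal A_i$. A random pair of real signals $(d_1,d_2)=\mathrm{diff}(\pi_1,\pi_2)$ is then drawn, and Principal $i$ receives
$$V_i(\pi_1,\pi_2)=\mathbb E\big[u_i(\pi_1(d_1),\pi_2(d_2))\big].$$
The pair $(\pi_1,\pi_2)$ *plays* the profile $\boldsymbol\sigma$ given by $\sigma_i=\mathbb E[\pi_i(d_i)]$.

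A Nash equilibrium of the meta game is a pair of policies that are best responses to each other. It is *symmetric* if the two policies coincide.

**Definition 2.** For $\theta\in[-\infty,\infty]$, the *threshold policy* $(\sigma^{\leqslant},\theta,\sigma^>)$ outputs $\sigma^{\leqslant}$ on signals $d\le\theta$ and $\sigma^>$ on all others.

Against any opponent, a threshold policy $\pi$ plays $(1-q)\sigma^{\leqslant}+q\sigma^>$, where $q$ is the probability that its signal exceeds $\theta$. Let $p$ be the supremum of $q$ over all opponent policies, and set
$$\sigma_\pi^{\max}=(1-p)\sigma^{\leqslant}+p\sigma^>.$$

**Definition 3.** Let $\Gamma$ be symmetric and $\mathcal A_1=\mathcal A_2$. The function $\mathrm{diff}$ is

- *symmetric* if the distribution of $\mathrm{diff}(\pi_1,\pi_2)$ is unchanged by swapping the two policies, and also by swapping the two signals;
- *minimized by copies* if $P(\mathrm{diff}_i(\pi,\pi')<y)\le P(\mathrm{diff}_i(\pi,\pi)<y)$ for all $\pi,\pi',y,i$;
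- *high-value uninformative* if, given any threshold policy $\pi_{-i}$, strategy $x$ and $\epsilon>0$, some threshold policy $\pi_i$ makes $(\pi_i,\pi_{-i})$ play within $\epsilon$ of $(x,\sigma^{\max}_{\pi_{-i}})$.

## 4 The uniqueness theorem

We can now state the main result. Part 2 is the uniqueness theorem of Oesterheld et al., and Part 1 is the stronger statement from which we derive it. As in their Definition 3 and their proof, the principals choose among threshold policies. Appendix A.2 shows that the theorem is false without this convention.

**Theorem 1.** *Let $\Gamma$ be symmetric and additively decomposable, and let each $\mathcal A_i$ be the set of threshold policies. Suppose that $\mathrm{diff}$ has the three properties of Definition 3.*

1. *If the meta game has a Nash equilibrium with payoffs $(v_1,v_2)$, then it has symmetric Nash equilibria with payoffs $(v_1,v_1)$ and $(v_2,v_2)$.*
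2. *An undominated Nash equilibrium pays both players the same amount, and no Nash equilibrium pays either player more. In particular, all undominated Nash equilibria have the same payoffs.*

The complete proof is in Appendix A.1. In outline, the strategy $\sigma_2$ of Player 2 lies between what her policy plays against a copy and what it plays against a maximally different opponent. Principal 1 can secure the self-play payoff of either endpoint, so $v_1\ge w(\sigma_2)$. Likewise $v_2\ge w(\sigma_1)$, and (1) forces equality. One of the endpoints therefore has self-play payoff exactly $v_1$, and it yields the symmetric equilibrium.

The argument needs only that $w$ is convex rather than linear, and only one direction of (1). This gives the following extension, proved in Appendix A.3.

**Proposition 2.** *Theorem 1 remains true if additive decomposability is replaced by the following two assumptions: $w$ is convex, and the two signals are independent for every pair of policies.*

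For a game with two actions, $w$ is convex exactly when $u(C,C)+u(D,D)\ge u(C,D)+u(D,C)$. Additive decomposability is the case of equality. Deterministic signals are always independent.

## 5 A note on the folk theorem

Without the conditions of Definition 3, many more outcomes arise in equilibrium.

**Theorem 3** (Oesterheld et al., 2023, Theorem 3, with a qualification). *Let $\Gamma$ be any game, and let each $\mathcal A_i$ contain all threshold policies.*

1. *Every individually rational profile is played in a Nash equilibrium for some deterministic $\mathrm{diff}$ with $\mathrm{diff}_1=\mathrm{diff}_2\in\{0,1\}$.*
2. *For every $\mathrm{diff}$, every Nash equilibrium gives each principal at least her minimax payoff. If the two signals are independent, the profile played is thus individually rational.*

The original statement does not mention independence. Appendix B gives the proof and an example in which the last sentence fails for correlated signals. Theorem 1 is unaffected, since correlation does not change payoffs in additively decomposable games.

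## 6 Related work

**The original proof.** The closest work is Appendix D of Oesterheld et al. (2023). Both of our deviations, copying the opponent and becoming maximally different from her, come from there. Our inequality (3) is the first lemma of their Appendix D.2, which we rederive in one sentence. Their case B.1 already uses copying to obtain a symmetric equilibrium. Our contribution is to interpolate between the two deviations and to add the resulting bounds across players.

In particular, we never need to know which branch of a policy is better for the opponent. The second lemma of their Appendix D.2 asserts that in equilibrium the below-threshold branch is weakly better. That assertion can fail for a branch that is never used. In the Prisoner's Dilemma with $\mathrm{diff}\equiv(0,0)$, two copies of $(D,\tfrac12,C)$ form an equilibrium. Our proof covers such equilibria without special treatment.

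**Additive games and imitation.** For two actions, identity (1) is known as *equal gains from switching* (Nowak and Sigmund, 1990). Duersch et al. (2012) show that imitation is essentially unbeatable in repeated games whose relative payoffs are additively separable. Adding up best-response inequalities is a familiar step in uniqueness proofs (e.g., Rosen, 1965). We use no result from these papers.

**Other models of similarity.** Kundu et al. (2026) and Sasaki (2026) study agents who expect similar opponents to follow their deviations with some probability. Their equilibrium concepts differ from Nash equilibrium in a diff meta game.

## 7 Conclusion and future work

The uniqueness theorem rests on two facts. A threshold policy plays on a line segment whose endpoints the opponent can reach or approach, and total welfare is the sum of the two self-play payoffs. We leave open which games with nonconvex self-play payoff satisfy the conclusion. We also leave open what happens with more than two players, or when principals randomize over policies.

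## A Proofs and an example for Section 4

### A.1 Proof of Theorem 1

*Proof.* By additivity and linearity of expectation, policies that play $\boldsymbol\sigma$ receive $\mathbf u(\boldsymbol\sigma)$. By symmetry of $\mathrm{diff}$, what one policy plays against another does not depend on which principal submits it. So the meta game is symmetric.

*Part 1.* Let $(\pi_1,\pi_2)$ be a Nash equilibrium that plays $(\sigma_1,\sigma_2)$ and pays $(v_1,v_2)$. Let $c$ be the strategy that $\pi_2$ plays against a copy of itself, and let $m=\sigma^{\max}_{\pi_2}$.

Principal 1 could submit a copy of $\pi_2$, so
$$v_1\ge w(c).\tag{2}$$
By high-value uninformativeness, she could also bring play arbitrarily close to $(x,m)$ for any strategy $x$, so
$$v_1\ge\max_x u(x,m)\ge w(m).\tag{3}$$

The probability that the signal of $\pi_2$ exceeds its threshold $\theta$ is smallest against a copy. (Let $y\downarrow\theta$ in Definition 3. For infinite $\theta$, the probability is constant.) It is also at most the supremum that defines $m$. Hence $\sigma_2$ lies on the segment from $c$ to $m$. Since $w$ is linear,
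$$v_1\ge\max\{w(c),w(m)\}\ge w(\sigma_2).\tag{4}$$
Exchanging the players gives $v_2\ge w(\sigma_1)$. But by (1),
$$v_1+v_2=w(\sigma_1)+w(\sigma_2).\tag{5}$$
So equality holds throughout (4).

If $v_1=w(c)$, then a copy of $\pi_2$ earns the best-response payoff $v_1$ against $\pi_2$. If $v_1=w(m)$, then (3) shows that the constant policy $(m,0,m)$ is a best response to itself. Either way, we have a symmetric Nash equilibrium with payoffs $(v_1,v_1)$. Exchanging the players gives one with payoffs $(v_2,v_2)$.

*Part 2.* Let an undominated equilibrium pay $(v_1,v_2)$, and put $v=\max\{v_1,v_2\}$. By Part 1, some equilibrium pays $(v,v)$, so $v_1=v_2=v$. If any equilibrium paid a player $v'>v$, then Part 1 would give an equilibrium paying $(v',v')$, which dominates $(v,v)$. Thus $v$ is the largest payoff of any player in any equilibrium, and this determines it uniquely. ∎

### A.2 Why Theorem 1 is about threshold policies

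**Proposition (Example) 4.** *In the Prisoner's Dilemma, let $\boldsymbol\sigma=(C,\tfrac23C+\tfrac13D)$. Let $\rho_i$ output $\sigma_i$ on the signal $1$ and $D$ otherwise. Give both principals all threshold policies together with $\rho_1$ and $\rho_2$. Let both signals be $0$ if the policies are equal, $1$ if they are $\rho_1,\rho_2$ in either order, and $2$ otherwise. Then $\mathrm{diff}$ has the three properties of Definition 3, but $(\rho_1,\rho_2)$ is an undominated Nash equilibrium with payoffs $(\tfrac43,\tfrac73)$.*

*Proof.* By construction, $\mathrm{diff}$ is symmetric and minimized by copies. For a threshold policy $\pi$ we have $\sigma^{\max}_\pi=\pi(2)$. At least one of $(C,1,x)$ and $(D,1,x)$ differs from $\pi$, and paired with $\pi$ it plays $(x,\pi(2))$. So $\mathrm{diff}$ is high-value uninformative.

Any deviation from $(\rho_1,\rho_2)$ makes the opponent defect and so earns at most $1$. Finally, $u_1+2u_2\le6$ at every outcome, and $(\tfrac43,\tfrac73)$ attains this bound. ∎

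### A.3 Proof of Proposition 2

*Proof.* Appendix A.1 uses additivity three times. First, policies that play $\boldsymbol\sigma$ receive $\mathbf u(\boldsymbol\sigma)$. This now follows from independence and bilinearity. Second, additivity gives the last inequality in (4), which now follows from convexity. Third, it gives (5), where "$\le$" suffices. That inequality follows by rearranging
$$\tfrac14\big(w(\sigma_1)+w(\sigma_2)+v_1+v_2\big)=w\big(\tfrac{\sigma_1+\sigma_2}{2}\big)\le\tfrac12\big(w(\sigma_1)+w(\sigma_2)\big).\qquad∎$$

## B Proofs for Section 5

### B.1 Proof of Theorem 3

The argument is that of Oesterheld et al.

*Proof.* For Part 1, let $\boldsymbol\sigma$ be individually rational, and let $\hat\sigma_i$ hold Player $-i$ to her minimax payoff. Put $\pi_i^*=(\sigma_i,\tfrac12,\hat\sigma_i)$. Let both signals be $0$ at $(\pi_1^*,\pi_2^*)$ and $1$ everywhere else. This pair plays $\boldsymbol\sigma$, and a deviator earns at most her minimax payoff.

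For Part 2, the minimax theorem (von Neumann, 1928) states that $\max_{\sigma_i}\min_{\sigma_{-i}}u_i=\min_{\sigma_{-i}}\max_{\sigma_i}u_i$ in every finite game. So some constant policy guarantees Principal $i$ her minimax payoff. With independent signals, her equilibrium payoff equals $u_i(\boldsymbol\sigma)$. ∎

### B.2 Why Theorem 3 mentions independence

**Proposition (Example) 5.** *Consider the symmetric Stag Hunt with $u(S,S)=1$, $u(S,H)=-2$ and $u(H,\cdot)=0$. Let both players observe the same fair coin in $\{0,1\}$, regardless of their policies. Then two copies of $(S,\tfrac12,H)$ form a Nash equilibrium that plays a profile that is not individually rational.*

*Proof.* Conditional on the coin, play is $(S,S)$ or $(H,H)$. Both are Nash equilibria of the base game, so no deviation is profitable. In the profile played, each player mixes uniformly, which has utility $\tfrac14-\tfrac24=-\tfrac14$. The minimax payoff is $0$. ∎
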